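\documentclass[11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assump}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Stopping games with continuous and periodic exercise]{Existence and uniqueness of equilibrium in stopping games with continuous and periodic exercise under general L\'evy models}
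\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a winner-takes-all stopping game in which one player can stop at any time and each of $n$ rivals only at the arrival times of their own Poisson process. For $n=1$, P\'erez, Rodosthenous and Yamazaki constructed a threshold Nash equilibrium when the state is a spectrally positive L\'evy process and the rewards are smooth, concave and ordered. We construct one for every L\'evy process, every $n$, and monotone log-concave rewards satisfying the usual integrability condition. Under a non-degeneracy condition, which always holds in their model, we prove that it is the only subgame-perfect equilibrium, even among path-dependent plans, and that it is best for every player among all Nash equilibria, including randomised ones. We also identify the limit of their equilibrium as the Poisson rate tends to infinity.

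\medskip\noindent AMS 2020 Subject Classifications: 60G51, 60G40, 91A15, 91A55.
\end{abstract}
\maketitle

\section{Introduction}

Several players compete to buy one asset, whose price is driven by a L\'evy process $X$. Whoever stops first collects a reward that decreases with the price, and the others collect nothing. Player $0$ is {\it continuous} and may stop at any moment. Players $1,\dots,n$ are {\it periodic} and may stop only when their own Poisson clocks ring. This paper addresses the question {\it ``Does the game have a threshold equilibrium when the price can jump in both directions, and can rational players behave in any other way?''}

\vspace{1mm}
{\bf Motivation.}
The game with $n=1$ was introduced by P\'erez, Rodosthenous and Yamazaki \cite{PRY} as a model of acquisitions under liquidity constraints. Their main result \cite[Theorem 5.3]{PRY} gives a pair of thresholds, expressed through scale functions, which is a Nash equilibrium against all stopping times. It requires that $X$ has no negative jumps, and that the two rewards are ordered, strictly decreasing, concave and $C^1$. The price therefore never jumps into a buying region, although a crash is a natural trigger for an acquisition. Uniqueness is also left open, even among thresholds: \cite[Proposition 4.12]{PRY} reduces it to the uniqueness of a root of an equation, and \cite[Proposition 4.13]{PRY} selects the best threshold equilibrium in case there are several.

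\vspace{1mm}
{\bf Mathematical contributions.}
The main result is Theorem \ref{main}. It and its consequences improve on \cite{PRY} as follows.
\begin{enumerate}
\item {\it Existence.} A threshold equilibrium exists for every L\'evy process and any number of periodic players, with different Poisson rates and discount rates. Concavity is weakened to log-concavity, and neither differentiability nor an ordering of the rewards is needed.
\item {\it Uniqueness.} If $X$ is not compound Poisson and the rewards are strictly log-concave and change sign, this is the only subgame-perfect equilibrium, even when decisions may depend on the whole past of $X$. Best-response iteration converges to it from any initial thresholds. In particular, the uniqueness criterion of \cite{PRY} is always satisfied (Corollary \ref{cor} and Remark \ref{rem:PRY}).
\item {\it Pareto dominance.} Under the same conditions, no Nash equilibrium, of threshold type or not, gives any player more. This holds for all initial states with at most one exception, and with no exception in the model of \cite{PRY}.
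\item {\it Frequent opportunities.} We find the limit of the thresholds of \cite{PRY} as the Poisson rate grows (Proposition \ref{limit}). It differs from the one suggested there on numerical grounds.
\end{enumerate}
For a general $X$ we do not obtain closed formulas. The thresholds are characterised by ladder-height expectations and a monotone iteration.

Optimal stopping at Poisson times goes back to Dupuis and Wang \cite{DW}. Zero-sum games with this constraint are studied in \cite{LS,HLW}, and Gapeev \cite{G} solves non-zero-sum games between two periodic players for geometric Brownian motion and linear payoffs. For unconstrained players and diffusions, see \cite{DFM} on threshold equilibria and \cite{CO} on mixed equilibria of symmetric preemption games. To our knowledge, \cite{PRY} is the strongest earlier result on the present game. For a single player, Lin and Yao \cite{LY} and Christensen and Irle \cite{CI} proved that monotone log-concave rewards lead to threshold rules for general random walks and L\'evy processes.

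Our argument has two parts. We first solve the best-response problems. On a time grid we use the ladder-variable method of \cite{CI}, written as a representation by an expected extremum as in \cite{Su,CST,LZ}. What we add is that the method survives the killing caused by the opponents, and that waiting below the threshold is {\it strictly} suboptimal, also in continuous time. We then show that raising all opposing thresholds by $t$ raises a best response by at most $t$, and by strictly less for a periodic player. Squeezing all equilibria between two monotone iterations is familiar from supermodular games \cite{MR}. The idea of closing the remaining gap by a translation comes from the dynamic coordination games of Frankel and Pauzner \cite{FP} and Burdzy, Frankel and Pauzner \cite{BFP}. Payoff bounds were used to locate unavoidable preemption in symmetric timing games by Steg \cite{St}.

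\vspace{1mm}
{\bf Structure of the paper.}
Section \ref{sec:problem} defines the game. Section \ref{sec:fluct} treats one player on a time grid. Section \ref{sec:thr} studies the best-response map and its fixed points, and Section \ref{sec:all} proves the main theorem. Section \ref{sec:ex} contains two examples of non-uniqueness and the high-frequency limit. Two technical lemmata are proved in Appendix \ref{app}.

\section{Problem formulation}\label{sec:problem}

Let $X$ be a real L\'evy process, started at $x$ under $\p_x$, and write $\p=\p_0$. Fix $n\ge1$. For $1\le i\le n$, let $N^i$ be a Poisson process with rate $\lambda_i>0$ and arrival times $T^i_1<T^i_2<\cdots$. Let $\xi_0,\dots,\xi_n$ be uniform random variables, used for private randomisation. All these objects are independent. The sets of exercise opportunities are
\[
O_0:=[0,\infty),\qquad O_i:=\{T^i_k:k\ge1\},\quad i\ge1 .
\]
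Player $0$ has the filtration $\mathbb F^0$ generated by $(X,\xi_0)$, and player $i\ge1$ has the filtration $\mathbb F^i$ generated by $(X,N^i,\xi_i)$. The filtration generated by everything is $(\cH_t)$. All filtrations are augmented as usual. A strategy of player $i$ is an element of the set $\T_i$ of $\mathbb F^i$-stopping times with values in $O_i\cup\{\infty\}$. By independence,
\begin{equation}\label{ties}
\p_x(\sigma\in O_j)=0\qquad\text{for }\sigma\in\T_i\text{ and }j\notin\{0,i\},
\end{equation}
so two players never stop simultaneously.

Player $i$ has a discount rate $q_i>0$ and a reward $f_i:\R\to\R$, and we put $g_i:=f_i^+$. Discounted quantities are zero at time $\infty$. The payoff from a profile $\boldsymbol\sigma=(\sigma_0,\dots,\sigma_n)$ is
\[
V_i(\boldsymbol\sigma;x):=\E_x\big[e^{-q_i\sigma_i}f_i(X_{\sigma_i});\ \sigma_i<\min_{j\ne i}\sigma_j\big].
\]
The profile is a {\it Nash equilibrium at $x$} if no player $i$ can increase $V_i$ by choosing another element of $\T_i$.

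To define subgame perfection we let subgames start at stopping times, as in \cite{RS}. A {\it plan} of player $i$ is a random set $A_i\subset[0,\infty)$, optional for the filtration of $X$, consisting of the times at which that player is willing to stop. We require $A_0$ to be closed under decreasing limits. From a time $\vt$ onwards, player $j$ stops at
$\sigma_j^\vt:=\inf\{t\ge\vt:t\in O_j\cap A_j\}$. For $\vt\le\sigma$ in $\T_i$, put
\[
U_i(\vt,\sigma):=e^{-q_i\sigma}f_i(X_\sigma)\,1_{\{\sigma=\vt\ \text{or}\ \sigma<\min_{j\ne i}\sigma_j^\vt\}} .
\]
This is the reward from $\sigma$ when the game is still running at $\vt$ and player $i$ has the move. The plans are {\it subgame perfect} under $\p_x$ if
\begin{equation}\label{spe}
\E_x[U_i(\vt,\sigma)]\le\E_x[U_i(\vt,\sigma_i^\vt)]\qquad\text{for all $i$ and all $\vt\le\sigma$ in $\T_i$.}
\end{equation}

The first assumption is in force throughout. The second is used only where stated.

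\begin{assump}\label{A1}
For each $i$, the function $f_i$ is continuous and:
\begin{enumerate}
\item[(i)] there is $\ol x_i\in\R$ such that $f_i$ is positive, non-increasing and log-concave on $(-\infty,\ol x_i)$, and $f_i\le0$ on $[\ol x_i,\infty)$;
\item[(ii)] for every $x$, we have $\E_x[\sup_{t\ge0}e^{-q_it}g_i(X_t)]<\infty$, and $e^{-q_it}g_i(X_t)\to0$ $\p_x$-a.s.\ as $t\to\infty$.
\end{enumerate}
\end{assump}

\begin{assump}\label{A2}
The process $X$ is neither constant nor compound Poisson. Each $f_i$ is strictly log-concave on $(-\infty,\ol x_i)$ and strictly negative on $(\ol x_i,\infty)$.
\end{assump}

A compound Poisson process plus a non-zero drift is allowed in Assumption \ref{A2}.

\begin{remark}\label{rem:ass}
If $g_i$ is bounded, Assumption \ref{A1}.(ii) holds for every $X$. This covers the put $K-e^x$ and its signed powers. It also holds if $g_i$ grows at most linearly and $\E[X_1^-]<\infty$, because
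\[
\sum_{k\ge0}e^{-q_ik}\,\E\big[\sup_{t\le k+1}X_t^-\big]\le\sum_{k\ge0}e^{-q_ik}(k+1)\,\E\big[\sup_{t\le1}X_t^-\big]<\infty .
\]
A strictly decreasing concave function is strictly log-concave where positive, and its positive part grows at most linearly. Hence both assumptions hold in the model of \cite{PRY}, where $X$ is spectrally positive and not a subordinator.
\end{remark}

\section{Fluctuation identities on a time grid}\label{sec:fluct}

\subsection{Threshold times}
For $c\in[-\infty,\infty]$ and $b\in[-\infty,\infty]^{n+1}$, define
\[
\tau_j^\vt(c):=\inf\{t\ge\vt:t\in O_j,\ X_t\le c\},\qquad \eta_i^\vt(b):=\min_{j\ne i}\tau_j^\vt(b_j).
\]
We omit $\vt$ when it is zero. Vectors are ordered coordinatewise, and $\one:=(1,\dots,1)$. The time $\eta_i(b)$ is non-increasing in $b$ and does not depend on $b_i$. Moreover,
\begin{equation}\label{qlc}
c_k\downarrow c\quad\Longrightarrow\quad\tau_j(c_k)\uparrow\tau_j(c)\quad\text{a.s.}
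\end{equation}
For $j\ge1$ this holds because $O_j$ is locally finite, and for $j=0$ because $X$ is quasi-left-continuous. The next lemma is proved in Appendix \ref{app:atoms}.

\begin{lemma}\label{atoms}
Let Assumption \ref{A2} hold.
\begin{enumerate}
\item[(i)] Under $\p$, for $j,k\ge1$, the variable $X_{T^j_k}$ has no atoms, and $\inf_{s\le T^j_k}X_s$ has no atoms in $(-\infty,0)$.
\item[(ii)] For $c\in\R$, we have $\tau_j(c)=\inf\{t\in O_j:X_t<c\}$ $\p_x$-a.s., provided that $j\ge1$, or $x\neq c$, or $0$ is regular for $(-\infty,0)$.
\end{enumerate}
\end{lemma}

\subsection{Ladder times}
Fix a player $i$ and a vector $b$, and drop the index $i$ from $q,f,g,\ol x,\eta$. Put $D_0:=1$ and $D_t:=e^{-qt}1_{\{t<\eta(b)\}}$ for $t>0$. The {\it grid} is the sequence with $S_0:=0$ and
\[
S_k:=T^i_k\quad\text{if }i\ge1,\qquad S_k:=k2^{-m}\quad\text{if }i=0,
\]
where $m\ge0$ is a fixed integer. Let $L:=\inf\{S_k:X_{S_k}<X_0\}$ be its first descending ladder time. Define the kernels
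\[
\K\phi(x):=\E_x[D_{S_1}\phi(X_{S_1})],\qquad \Q\phi(x):=\E_x[D_L\phi(X_L)].
\]
Both have total mass at most $\kappa:=\E[e^{-qS_1}]<1$. By spatial homogeneity, for $x<\ol x$,
\begin{equation}\label{rho}
\rho(x;b):=\frac{\Q g(x)}{g(x)}=\Psi(x,b-x\one),\qquad\text{where}\quad
\Psi(y,d):=\E\Big[e^{-qL}\frac{g(y+X_L)}{g(y)};\ L<\eta(d)\Big].
\end{equation}
Under $\p$ we have $X_L<0$ on $\{L<\infty\}$. Log-concavity therefore gives
\begin{equation}\label{mono}
\Psi(y,d)\ \text{is non-decreasing in $y<\ol x$ and non-increasing in $d$.}
\end{equation}
In particular $\rho(\cdot\,;b)$ is non-decreasing. Set
\begin{equation}\label{gamma}
\gamma:=\sup\{x<\ol x:\rho(x;b)\le1\},\qquad
\nu:=\inf\{S_k:k\ge0,\ X_{S_k}\le\gamma\},\qquad w(x):=\E_x[D_\nu g(X_\nu)].
\end{equation}

\begin{lemma}\label{grid}
The level $\gamma$ is finite. We have $w\ge g$ on $\R$, $w=g$ on $(-\infty,\gamma]$ and $w>g$ on $(\gamma,\ol x]$. The sequence $(D_{S_k}w(X_{S_k}))_{k\ge0}$ is an $(\cH_{S_k})$-supermartingale. Consequently, $\E_x[D_\sigma g(X_\sigma)]\le w(x)$ for every $(\cH_t)$-stopping time $\sigma$ whose finite values lie on the grid.
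\end{lemma}

\begin{proof}
{\it Step 1: The sign of $g-\Q g$.}
The function $p(x):=\Q1(x)=\E[e^{-qL};L<\eta(b-x\one)]$ is non-decreasing and at most $\kappa$. By definition, $\Q g\le g$ on $(-\infty,\gamma)$ and $\Q g>g$ on $(\gamma,\ol x)$. If $\gamma$ is finite, then \eqref{qlc} and Fatou's lemma along $x\uparrow\gamma$ give $\Q g(\gamma)\le g(\gamma)$. If $\gamma<\ol x$, then $p>0$ on $(\gamma,\ol x)$, so $p(\ol x)>0$ and $\Q g(\ol x)>0=g(\ol x)$.

{\it Step 2: A monotone index.}
Following \cite{CI}, define $h:=(g-\Q g)^+/(1-p)$. It vanishes on $(\gamma,\infty)$ and on $[\ol x,\infty)$. For $x<\ol x$,
\[
h(x)=g(x)\Big(1-\frac{\rho(x;b)-p(x)}{1-p(x)}\Big)^+,\qquad
\rho(x;b)-p(x)=\E\Big[e^{-qL}\Big(\frac{g(x+X_L)}{g(x)}-1\Big);\ L<\eta(b-x\one)\Big].
\]
The last integrand is non-negative and non-decreasing in $x$, and the event increases with $x$. Since $g$ and $1-p$ are positive and non-increasing there, $h$ is non-increasing on $\R$.

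{\it Step 3: Representation by the minimum.}
Let $(Y_k)_{0\le k<\zeta}$ be the killed Markov chain with kernel $\K$. Its lifetime $\zeta\ge1$ is a.s.\ finite because $\kappa<1$. The strong Markov property gives
\begin{equation}\label{markov}
\E_x[D_{S_{k+1}}\phi(X_{S_{k+1}})\mid\cH_{S_k}]=D_{S_k}\K\phi(X_{S_k}),\qquad\phi\ge0 .
\end{equation}
Hence the successive strict minima of $Y$ form a killed chain with kernel $\Q$, and a minimum at $y$ is the last one with probability $1-p(y)$. Summing over the number of minima,
\begin{equation}\label{rep}
u(x):=\E_x\big[h\big(\min_{k<\zeta}Y_k\big)\big]=\sum_{k\ge0}\Q^k(g-\Q g)^+(x).
\end{equation}
The $k$th ladder time is at least $S_k$, so $\Q^kg(x)\le\E_x[\sup_{t\ge S_k}e^{-qt}g(X_t)]\to0$ by Assumption \ref{A1}.(ii). Thus $\sum_k\Q^k(g-\Q g)=g$, and $u\ge g$. The measure $\Q(x,\cdot)$ is carried by $(-\infty,x)$, so Step 1 gives $u=g$ on $(-\infty,\gamma]$. On $(\gamma,\ol x]$ we have $u\ge\Q u\ge\Q g>g$.

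{\it Step 4: Conclusion.}
Removing $Y_0$ from the minimum in \eqref{rep} cannot increase $h$, by Step 2. Hence $\K u\le u$. Next, $h(\min_kY_k)=0$ unless $Y$ enters $(-\infty,\gamma]$, in which case its minimum is attained at or after the first entrance. The Markov property at that entrance gives $u(x)=\E_x[D_\nu u(X_\nu)]=w(x)$. If $\gamma=-\infty$ then $u\equiv0$, which contradicts $u\ge g$. The last two claims follow from \eqref{markov}, $\K w\le w$ and optional sampling.
\end{proof}

\section{Best responses to threshold strategies}\label{sec:thr}

\subsection{Existence of a threshold best response}
For $i\ge1$, let $\beta_i(b):=\gamma$ and $v_i(\cdot\,;b):=w$. For $i=0$, write $\gamma_m,\nu_m,w_m$ for the objects in \eqref{gamma} with mesh $2^{-m}$. The grids are nested, so Lemma \ref{grid} shows that $w_m$ is non-decreasing in $m$, and hence that $\gamma_m$ is non-increasing. Let
\[
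\beta_0(b):=\lim_m\gamma_m,\qquad v_0(\cdot\,;b):=\lim_mw_m .
\]
For $\vt\le\sigma$ in $\T_i$, put
\[
R_i(\vt,\sigma;b):=e^{-q_i\sigma}g_i(X_\sigma)\,1_{\{\sigma=\vt\ \text{or}\ \sigma<\eta_i^\vt(b)\}} .
\]
To obtain strict inequalities we perturb the reward, using the following lemma. Its proof is in Appendix \ref{app:eps}.

\begin{lemma}\label{eps}
Let Assumption \ref{A2} hold and let $c<y<\ol x_i$. There is $\eps\in(0,g_i(c))$ such that $f_i-\eps$ satisfies Assumption \ref{A1} and
\[
\frac{g_i(c-s)-\eps}{g_i(c)-\eps}\le\frac{g_i(y-s)}{g_i(y)}\qquad\text{for all }s>0 .
\]
\end{lemma}

\begin{proposition}\label{BR}
Let $0\le i\le n$, $b\in[-\infty,\infty]^{n+1}$, and let $\vt\le\sigma$ belong to $\T_i$.
\begin{enumerate}
\item[(i)] We have $-\infty<\beta_i(b)\le\ol x_i$ and $v_i(\cdot\,;b)\ge g_i$. Moreover, $v_i(\cdot\,;b)=g_i=f_i$ on $(-\infty,\beta_i(b)]$, and $v_i(\cdot\,;b)>g_i$ on $(\beta_i(b),\ol x_i]$.
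\item[(ii)] We have $\E_x[R_i(\vt,\sigma;b)\mid\cH_\vt]\le e^{-q_i\vt}v_i(X_\vt;b)$, with equality for $\sigma=\tau_i^\vt(\beta_i(b))$.
\item[(iii)] Under Assumption \ref{A2}, we have $v_i(\cdot\,;b)>f_i$ on $(\beta_i(b),\infty)$, and the inequality in {\rm(ii)} is a.s.\ strict on $\{\vt<\sigma,\ X_\vt<\beta_i(b)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Lemma \ref{grid}, except for the finiteness of $\beta_0(b)$, which is shown in Step 2.

{\it Step 1: The inequality in} (ii).
On $\{\vt<\infty\}$, the increments of $(X,N^1,\dots,N^n)$ after $\vt$ form a L\'evy process for $(\cH_{\vt+t})_{t\ge0}$ with the original law, and $\sigma-\vt$ is a stopping time of this filtration. By \eqref{ties}, $\eta_i^\vt(b)-\vt$ is the time $\eta_i(b)$ of the shifted process. For $i\ge1$, the time $\sigma-\vt$ lies on the shifted grid, and all of (ii) follows from Lemma \ref{grid}. For $i=0$, round $\sigma-\vt$ up to the grid of mesh $2^{-m}$ and use the supermartingale in Lemma \ref{grid}. Since $t\mapsto D_tg_0(X_t)$ is right-continuous, Fatou's lemma gives the inequality as $m\to\infty$.

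{\it Step 2: Equality for player $0$.}
By the strong Markov property it suffices to take $\vt=0$. Let $\tau:=\tau_0(\beta_0(b))$, which is infinite if $\beta_0(b)=-\infty$. On $\{\tau<\infty\}$ we have $v_0(X_\tau;b)=g_0(X_\tau)$. Step 1, applied to the pair $\tau\le\tau\vee\nu_m$ on the event $\{\tau<\nu_m\wedge\eta_0(b)\}$, gives
\begin{equation}\label{trunc}
w_m(x)=\E_x[D_{\nu_m}g_0(X_{\nu_m})]\le\E_x[D_{\nu_m\wedge\tau}\,g_0(X_{\nu_m\wedge\tau})].
\end{equation}
Now $\tau_0(\gamma_m)\le\nu_m\wedge\tau\le\tau$, and $\tau_0(\gamma_m)\uparrow\tau$ by \eqref{qlc}. On $\{\tau<\infty\}$, quasi-left-continuity shows that either $\tau_0(\gamma_m)=\tau$ eventually or $X$ is continuous at $\tau$. In both cases $X_{\nu_m\wedge\tau}\to X_\tau$. Also $D_{\nu_m\wedge\tau}\to D_\tau$, because $\tau\ne\eta_0(b)$ by \eqref{ties}. On $\{\tau=\infty\}$ the last integrand in \eqref{trunc} tends to zero by Assumption \ref{A1}.(ii). Dominated convergence yields $v_0(x;b)\le\E_x[D_\tau g_0(X_\tau)]$, as required. Since $v_0\ge g_0$ and $g_0\not\equiv0$, this also excludes $\beta_0(b)=-\infty$.

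{\it Step 3: Proof of} (iii).
The first claim follows from (i), because $f_i<0\le v_i$ on $(\ol x_i,\infty)$. For the second, fix $c<y<\beta_i(b)$ and take $\eps$ from Lemma \ref{eps}. Mark with a hat the objects built from the reward $f_i-\eps$. On every grid, Lemma \ref{eps} and \eqref{mono} give
\[
\hat\rho(c;b)=\hat\Psi(c,b-c\one)\le\Psi(y,b-c\one)\le\Psi(y,b-y\one)=\rho(y;b)\le1 .
\]
Thus $\hat\beta_i(b)\ge c$, and $\hat v_i(\cdot\,;b)=g_i-\eps$ on $(-\infty,c]$. As $R_i\le\hat R_i+\eps e^{-q_i\sigma}$, part (ii) for $f_i-\eps$ shows that, on $\{\vt<\infty,\ X_\vt\le c\}$,
\[
\E_x[R_i(\vt,\sigma;b)\mid\cH_\vt]\le e^{-q_i\vt}g_i(X_\vt)-\eps\,\E_x[e^{-q_i\vt}-e^{-q_i\sigma}\mid\cH_\vt].
\]
The last conditional expectation is positive on $\{\vt<\sigma\}\in\cH_\vt$. Let $c\uparrow\beta_i(b)$ along a sequence.
\end{proof}

Let $\vt_i:=\min O_i$ be the first opportunity of player $i$. For every $\sigma\in\T_i$,
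\begin{equation}\label{first}
\E_x[e^{-q_i\sigma}g_i(X_\sigma);\ \sigma<\eta_i(b)]=\E_x[R_i(\vt_i,\sigma;b);\ \vt_i<\eta_i(b)].
\end{equation}
By Proposition \ref{BR}.(ii), this is maximised by $\sigma=\tau_i(\beta_i(b))$. Since $f_i\le g_i$, with equality where this strategy stops, it is a best response in $\T_i$ to the thresholds $(b_j)_{j\neq i}$.

\subsection{Properties of the best-response map}
Write $\beta:=(\beta_0,\dots,\beta_n)$.

\begin{lemma}\label{map}
The map $\beta$ is non-decreasing on $[-\infty,\infty]^{n+1}$. For $b,b'\in\R^{n+1}$ and $t>0$, the following hold.
\begin{enumerate}
\item[(i)] $\beta_i(b+t\one)\le\beta_i(b)+t$. Consequently, $|\beta_i(b)-\beta_i(b')|\le\max_{j\ne i}|b_j-b_j'|$.
\item[(ii)] Under Assumption \ref{A2}, $\beta_i(b+t\one)<\beta_i(b)+t$ for $i\ge1$.
\item[(iii)] If $X$ is not a subordinator, then $\beta_0(b)<\ol x_0$. If $i\ge1$ and $b_0<\ol x_i$, then $\beta_i(b)>b_0$.
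\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{rho} and \eqref{mono}, on every grid $\rho(x;b)$ is non-increasing in $b$, and $\rho(x;b)\le\rho(x+t;b+t\one)$ whenever $x+t<\ol x_i$. This gives monotonicity and the first inequality in (i), after letting $m\to\infty$ if $i=0$. The Lipschitz bound follows because $\beta_i$ does not depend on $b_i$.

{\it Part} (ii). We first show that $\Psi(y,\cdot)$ is continuous at each $d\in\R^{n+1}$. On $\{L<\infty\}$, the event $\{L<\eta_i(d)\}$ says that $X_s>d_0$ for all $s\le L$, and that $X_T>d_j$ for the finitely many $T\in O_j\cap[0,L]$, $j\notin\{0,i\}$. Here $L$ is one of the $T^i_k$ and $\inf_{s\le L}X_s<0$. By Lemma \ref{atoms}.(i), a.s.\ $\inf_{s\le L}X_s\ne d_0$ and $X_T\ne d_j$ for all these $T$. The indicator of the event is therefore a.s.\ constant in a neighbourhood of $d$, and dominated convergence applies.

Let $x:=\beta_i(b)$ and $d:=b-x\one$, and suppose that $\beta_i(b+t\one)=x+t$. Then $x+t\le\ol x_i$. For $0<\delta<t/3$, \eqref{mono} and \eqref{gamma} give
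\[
\Psi(x+t/3,d-\delta\one)\ge\rho(x+\delta;b)>1\ge\rho(x+t-\delta;b+t\one)\ge\Psi(x+2t/3,d+\delta\one).
\]
Letting $\delta\downarrow0$, we obtain $\Psi(x+t/3,d)\ge1\ge\Psi(x+2t/3,d)$. This is impossible, since strict log-concavity makes $\Psi(\cdot,d)$ either strictly increasing or identically zero.

{\it Part} (iii). For player $0$, take the grid of mesh $1$ and restrict to the event that no clock rings in $[0,1]$. For $x<\ol x_0$ this gives
$\Q g_0(x)\ge e^{-q_0-\sum_j\lambda_j}\,\E[g_0(\ol x_0+X_1)]$, which is positive since $\p(X_1<0)>0$. As $g_0(\ol x_0)=0$, we get $\beta_0(b)\le\gamma_0<\ol x_0$. For $i\ge1$ we have $X_L>b_0$ on $\{L<\eta_i(b)\}$. Hence $\rho(x;b)\le\kappa g_i(b_0)/g_i(x)<1$ for $x$ slightly larger than $b_0$.
\end{proof}

\subsection{Construction of the equilibrium thresholds}
We start from opponents who never stop, and from opponents who stop at their first opportunity:
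\[
\ul b^0:=(-\infty,\dots,-\infty),\quad \ol b^0:=(\infty,\dots,\infty),\qquad
\ul b^{k+1}:=\beta(\ul b^k),\quad\ol b^{k+1}:=\beta(\ol b^k).
\]

\begin{proposition}\label{fixed}
The sequences $\ul b^k$ and $\ol b^k$ converge monotonically to the least and the greatest fixed point of $\beta$, both in $\R^{n+1}$. Under Assumption \ref{A2}, $\beta$ has exactly one fixed point $b^*$, and its iterates converge to $b^*$ from every initial vector.
\end{proposition}

\begin{proof}
Monotonicity gives $\ul b^k\le\ul b^{k+1}\le\ol b^{k+1}\le\ol b^k$, and these vectors are finite for $k\ge1$. Their limits $\ul b\le\ol b$ are fixed points by Lemma \ref{map}.(i). The $k$th iterate of any vector lies between $\ul b^k$ and $\ol b^k$. It remains to show that $\ul b=\ol b$ under Assumption \ref{A2}.

Suppose that $t:=\max_j(\ol b_j-\ul b_j)>0$. For $i\ge1$, Lemma \ref{map}.(ii) gives $\ol b_i=\beta_i(\ol b)\le\beta_i(\ul b+t\one)<\ul b_i+t$. Lemma \ref{map}.(i) then gives $\ol b_0-\ul b_0\le\max_{j\ge1}(\ol b_j-\ul b_j)<t$. This contradicts the definition of $t$.
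\end{proof}

\section{Equilibria over all stopping times}\label{sec:all}

We can now state and prove the main result. Write $\boldsymbol\tau(b):=(\tau_0(b_0),\dots,\tau_n(b_n))$.

\begin{theorem}\label{main}
Let $X$ be any L\'evy process, and let Assumption \ref{A1} hold.
\begin{enumerate}
\item[(I)] The map $\beta$ has a fixed point. For each fixed point $b$ and each $x\in\R$, the profile $\boldsymbol\tau(b)$ is a Nash equilibrium at $x$, and the plans $\{t:X_t\le b_i\}$ are subgame perfect.
\end{enumerate}
Suppose also that Assumption \ref{A2} holds, and let $b^*$ be the unique fixed point.
\begin{enumerate}
\item[(II)] If $(A_0,\dots,A_n)$ is subgame perfect under $\p_x$, then $\p_x$-a.s., for all $i$ and all $t\in O_i$,
\[
X_t<b_i^*\quad\Longrightarrow\quad t\in A_i\quad\Longrightarrow\quad X_t\le b_i^* .
\]
\item[(III)] Suppose that $x\ne b_0^*$, or that $0$ is regular for $(-\infty,0)$. Then every subgame-perfect profile induces the stopping times $\boldsymbol\tau(b^*)$, and every Nash equilibrium $\boldsymbol\sigma\in\T_0\times\dots\times\T_n$ at $x$ satisfies
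\[
\min_j\sigma_j\le\min_j\tau_j(b_j^*)\quad\p_x\text{-a.s.},\qquad V_i(\boldsymbol\sigma;x)\le V_i(\boldsymbol\tau(b^*);x)\quad\text{for all }i .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
{\it Part} (I). Fixed points exist by Proposition \ref{fixed}. The Nash property was shown after \eqref{first}. For the threshold plans we have $U_i(\vt,\sigma)\le R_i(\vt,\sigma;b)$, with equality for $\sigma=\sigma_i^\vt=\tau_i^\vt(\beta_i(b))$. Hence \eqref{spe} follows from Proposition \ref{BR}.(ii).

\vspace{3pt}
{\it Part} (II). By Proposition \ref{fixed}, it suffices to show for each $k$ that a.s., for all $j$ and $t\in O_j$,
\begin{equation}\label{bracket}
X_t<\ul b^k_j\quad\Longrightarrow\quad t\in A_j\quad\Longrightarrow\quad X_t\le\ol b^k_j .
\end{equation}
This is trivial for $k=0$. Assume it for $k$ and fix $i$. By the optional section theorem, an $\mathbb F^i$-optional subset of $O_i$ is a.s.\ empty if every $\vt\in\T_i$ that lies in it on $\{\vt<\infty\}$ is a.s.\ infinite. We apply this to the two sets on which \eqref{bracket} could fail for $k+1$.

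First let $\vt\in\T_i$ satisfy $\vt\in A_i$ and $X_\vt>\ol b_i^{k+1}$ on $\{\vt<\infty\}$. Then $\sigma_i^\vt=\vt$, so the plan earns $e^{-q_i\vt}f_i(X_\vt)$. By \eqref{bracket}, $\min_{j\ne i}\sigma_j^\vt\ge\eta_i^\vt(\ol b^k)$. The deviation $\sigma:=\tau_i^\vt(\ol b_i^{k+1})$ stops only where $f_i=g_i\ge0$, so
\[
\E_x[U_i(\vt,\sigma)]\ge\E_x[R_i(\vt,\sigma;\ol b^k)]=\E_x[e^{-q_i\vt}v_i(X_\vt;\ol b^k)].
\]
The right-hand side is finite, and $v_i(X_\vt;\ol b^k)>f_i(X_\vt)$ on $\{\vt<\infty\}$ by Proposition \ref{BR}.(iii). Thus \eqref{spe} forces $\vt=\infty$ a.s.

Next fix $\delta>0$ and put $b:=\ul b^k-\delta\one$. We have
\begin{equation}\label{slack}
\beta_i(b)\ge\ul b_i^{k+1}-\delta ,
\end{equation}
by Lemma \ref{map}.(i) if $k\ge1$ and trivially if $k=0$. Let $\vt\in\T_i$ satisfy $\vt\notin A_i$ and $X_\vt<\ul b_i^{k+1}-\delta$ on $\{\vt<\infty\}$. On this event $\sigma_i^\vt>\vt$, since $O_i\cap A_i$ is closed under decreasing limits. By \eqref{bracket}, $\min_{j\ne i}\sigma_j^\vt\le\eta_i^\vt(b)$. If $\p_x(\vt<\infty)>0$, then Proposition \ref{BR}.(iii) and \eqref{slack} give
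\[
\E_x[U_i(\vt,\sigma_i^\vt)]\le\E_x[R_i(\vt,\sigma_i^\vt;b)]<\E_x[e^{-q_i\vt}f_i(X_\vt)]=\E_x[U_i(\vt,\vt)],
\]
contrary to \eqref{spe}. Letting $\delta\downarrow0$ along a sequence completes the induction.

\vspace{3pt}
{\it Part} (III). The claim about subgame-perfect profiles follows from (II) and Lemma \ref{atoms}.(ii). Let $\boldsymbol\sigma$ be a Nash equilibrium at $x$, and put $\sigma_*:=\min_j\sigma_j$. Its payoffs are finite, because never stopping yields zero. We show by induction on $k$ that
\begin{equation}\label{early}
\sigma_*\le\tau_j(\ul b_j^k-\delta)\quad\text{a.s., for all $j$ and all $\delta>0$.}
\end{equation}
This is trivial for $k=0$. Assume it for $k$, fix $i$ and $\delta>0$, and put
\[
b:=\ul b^k-\delta\one,\qquad\vt:=\tau_i(\ul b_i^{k+1}-2\delta),\qquad E:=\{\vt<\sigma_*\}\in\cH_\vt .
\]
Let player $i$ deviate to $\sigma_i\wedge\vt$. Outside $E$ the reward is unchanged: either $\sigma_i\le\vt$, or an opponent stops no later than $\vt<\sigma_i$ and both strategies earn zero. On $E$ the deviation earns $e^{-q_i\vt}f_i(X_\vt)$.

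The original strategy earns a non-zero reward only if $\sigma_i=\sigma_*<\infty$. In that case $\sigma_i<\eta_i(b)\le\eta_i^\vt(b)$ a.s., by \eqref{early} and \eqref{ties}. So on $E$ it earns at most $R_i(\vt,\sigma_i\vee\vt;b)$. On $E$ we also have $\sigma_i>\vt$ and, by \eqref{slack}, $X_\vt<\beta_i(b)$. Proposition \ref{BR}.(iii) shows that the deviation is strictly profitable unless $\p_x(E)=0$. As $\delta$ is arbitrary, \eqref{early} holds for $k+1$.

Letting $k\to\infty$ and $\delta\downarrow0$ gives $\sigma_*\le\inf\{t\in O_j:X_t<b_j^*\}$, which equals $\tau_j(b_j^*)$ by Lemma \ref{atoms}.(ii). Using \eqref{ties} again, and then \eqref{first}, we conclude that
\[
V_i(\boldsymbol\sigma;x)\le\E_x[e^{-q_i\sigma_i}g_i(X_{\sigma_i});\ \sigma_i<\eta_i(b^*)]\le V_i(\boldsymbol\tau(b^*);x).\qedhere
\]
\end{proof}

Among thresholds, uniqueness holds without subgame perfection when the break-even levels are ordered as in \cite{PRY}.

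\begin{corollary}\label{cor}
Let Assumption \ref{A2} hold, suppose that $X$ is not a subordinator, and let $\ol x_0\le\ol x_i$ for all $i$. Suppose that $b\in\R^{n+1}$ is such that, for every initial state, no player can improve on $\boldsymbol\tau(b)$ by changing their own threshold. Then $b=b^*$. Moreover, $b_0^*<\ol x_0$ and $b_0^*<b_i^*$ for $i\ge1$.
\end{corollary}

\begin{proof}
By \eqref{first} and Proposition \ref{BR}.(ii)--(iii), player $i$ gains strictly by switching to $\beta_i(b)$ if, with positive probability, $\vt_i<\eta_i(b)$ and $X_{\vt_i}$ lies strictly between $b_i$ and $\beta_i(b)$. For $i=0$ this happens for any initial state between the two levels. Hence $b_0=\beta_0(b)$, and Lemma \ref{map}.(iii) gives $b_0<\ol x_0$ and $\beta_i(b)>b_0$ for $i\ge1$.

If $b_i\ne\beta_i(b)$ for some $i\ge1$, there is thus an open interval $I\subset(b_0,\infty)$ between these levels. Start from $x\in I$. By right-continuity and independence, with positive probability $X$ stays in $I$ on $[0,T^i_1]$ and no other clock rings in this period. Player $i$ then gains by switching. So $b$ is a fixed point. The inequalities obtained above apply to $b^*$ by Theorem \ref{main}.(I).
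\end{proof}

\begin{remark}\label{rem:PRY}
The strategy sets in \cite{PRY}, for either information structure considered there, are subsets of our $\T_i$. They contain the threshold times and are closed under minima. The Nash property in (I) and the proof of Pareto dominance in (III) therefore apply to them unchanged. In that model $0$ is regular for $(-\infty,0)$, so (III) holds for all $x$, and strict and weak thresholds agree by Lemma \ref{atoms}.(ii). By Corollary \ref{cor}, every pair $(a^*,l^*)$ constructed in \cite[Proposition 4.11]{PRY} equals $(b_0^*,b_1^*)$. Thus the equation in \cite[Proposition 4.12]{PRY} always has exactly one root, and the scale-function formulas of \cite{PRY} describe the unique subgame-perfect equilibrium.
\end{remark}

\begin{remark}
Nash equilibria at a fixed $x$ may rest on empty threats, which is why (II) concerns subgame perfection. Whenever $b_0^*<x\le\beta_0(\ol b^0)$, the profile $(0,T^1_1,\dots,T^n_1)$ is a Nash equilibrium at $x$ that differs from $\boldsymbol\tau(b^*)$. Player $0$ is playing a best response, and the others earn zero whatever they do.
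\end{remark}

\section{Examples and sensitivity}\label{sec:ex}

In this section $n=1$ and $\lambda:=\lambda_1$. We write $b=(a,l)$, and denote the best responses by $\beta_0(l)$ and $\beta_1(a)$. The two examples show that uniqueness can fail without the condition on $X$, or the strict log-concavity, in Assumption \ref{A2}.

\subsection{Non-uniqueness: Compound Poisson case}
Let $X$ be the difference of two independent Poisson processes of rate one, and let $f_0(x)=-x$ and $f_1(x)=K-x$. The number
$r(d):=\E[e^{-q_0\tau_0(-1)};\tau_0(-1)<\tau_1(d)]$ depends only on $\lfloor d\rfloor$, and $0<r(1)<r(0)<1$. Hence
\[
I:=\{a<0:\ r(1)(1-1/a)<1<r(0)(1-1/a)\}
\]
is a non-empty open interval. The paths are piecewise constant, so by dominated convergence the ratio $\rho(x;b)$ of player $0$ tends to $(1-1/x)\,r(l-x)$ as the mesh vanishes. For $a\in I$ and $l=a+1$, this limit is below $1$ at $x=a$ and above $1$ for $x$ slightly larger. Thus $\beta_0(a+1)=a$.

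For player $1$, let $\pi:=\E[e^{-q_1L};L<\tau_0(-2)]\in(0,1)$, and suppose that $0<K-a-1<\pi$. Then $\rho(x;b)=0$ for $x\le a+1$, while $\rho(x;b)=\pi(1+1/(K-x))>1$ for $a+1<x<K$. Thus $\beta_1(a)=a+1$. If $K-1\in I$, the pair $(a,a+1)$ is therefore a fixed point for every $a$ in the non-empty interval $I\cap(K-1-\pi,K-1)$.

\subsection{Non-uniqueness: Rewards with a log-linear piece}
Let $X_t=X_0-t$, and take rewards that are bounded above, with $\ol x_0\le\ol x_1$. Suppose that $\log f_0$ has slope $-(q_0+\lambda)$ on an open interval $I\subset(-\infty,\ol x_0)$. Take any $a\in I$ and let $l:=\beta_1(a)$, so that $l>a$ by Lemma \ref{map}.(iii). By stopping at a level $y\le x$, player $0$ earns
\[
f_0(y)\exp\Big(-\int_y^x\big(q_0+\lambda1_{\{z\le l\}}\big)\,{\rm d}z\Big).
\]
Where positive, this is non-decreasing in $y$ below $a$ and non-increasing above $a$, by log-concavity. So $\boldsymbol\tau(a,l)$ is an equilibrium at every $x$, for every $a\in I$.

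\subsection{Sensitivity for large $\lambda$}
Suppose that $X$ has no negative jumps and is not a subordinator, and define $\Phi>0$ by $\E[e^{-\Phi X_1}]=e^{q_1}$. Then $e^{-q_1t-\Phi X_t}$ is a martingale, and $\E_x[e^{-q_1\tau_0(y)}]=e^{-\Phi(x-y)}$ for $y\le x$ \cite[Theorem 3.12]{K}. A continuous player with data $(f_1,q_1)$ and no opponent thus earns $e^{-\Phi x}F(y)$ from a threshold $y\le x\wedge\ol x_1$, where $F(y):=e^{\Phi y}g_1(y)$. By Proposition \ref{BR}, applied to this player, $F$ has a maximiser $\ul x_1$. Under Assumption \ref{A2} it is unique, and $F$ is strictly decreasing on $[\ul x_1,\ol x_1]$.

\begin{proposition}\label{limit}
Let $X$ and the rewards be as in Corollary \ref{cor}, and write $b^*=(a_\lambda,l_\lambda)$. Then $a_\lambda\to\ol x_0$ as $\lambda\to\infty$. If $X$ has no negative jumps, then also $l_\lambda\to\ol x_0\vee\ul x_1$.
\end{proposition}

\begin{proof}
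We have $\beta_0(-\infty)\le a_\lambda<l_\lambda\le\ol x_1$, and the outer bounds do not depend on $\lambda$. It suffices to consider a sequence $\lambda\to\infty$ along which $(a_\lambda,l_\lambda)\to(a,l)$.

{\it Step 1: $a=\ol x_0$.} Suppose that $a<\ol x_0$, and let $B_\lambda:=\{\tau_1(l_\lambda)<\tau_0(a_\lambda)\}$. We find initial states $x_\lambda$, converging to a limit below $\ol x_0$, such that $\p_{x_\lambda}(B_\lambda)\to1$. If $l>a$, any constant $x_\lambda\in(a,l\wedge\ol x_0)$ works, because $T^1_1\to0$ in probability and $X$ is right-continuous. If $l=a$, take $x_\lambda:=l_\lambda+1/\lambda$. Then
\[
g_1(x_\lambda)\le v_1(x_\lambda;b^*)\le g_1(a_\lambda)\,\p_{x_\lambda}(B_\lambda),
\]
and $g_1(x_\lambda)/g_1(a_\lambda)\to1$ since $a<\ol x_1$. In both cases,
\[
g_0(x_\lambda)\le v_0(x_\lambda;b^*)\le\E_{x_\lambda}\big[\sup_{t\ge0}e^{-q_0t}g_0(X_t);\ B_\lambda^c\big]\to0 .
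\]
Here the suprema are uniformly integrable, since $g_0$ is monotone and $(x_\lambda)$ is bounded. This contradicts $\lim x_\lambda<\ol x_0$.

{\it Step 2: The value of $l$.} Since $g_1(y)\le F(\ul x_1)e^{-\Phi y}$ for all $y$, optional sampling gives $v_1(\ul x_1;b^*)\le g_1(\ul x_1)$. Hence $l_\lambda\ge\ul x_1$, and $l\ge\ol x_0\vee\ul x_1$. If this is strict, choose $\ol x_0\vee\ul x_1<c<x<l$, and let $\sigma$ be the first arrival after $\tau_0(c)$. For large $\lambda$, Lemma \ref{grid} gives
\[
g_1(x)=v_1(x;b^*)\ge\E_x[e^{-q_1\sigma}g_1(X_\sigma);\ \sigma<\tau_0(\ol x_0)].
\]
On $\{\tau_0(c)<\infty\}$ we have $X_{\tau_0(c)}=c>\ol x_0$, and $\sigma-\tau_0(c)$ is exponential with rate $\lambda$ and independent of $X$. The right-hand side therefore tends to $e^{-\Phi(x-c)}g_1(c)$. So $F(x)\ge F(c)$, a contradiction.
\end{proof}

In the case study of \cite[Section 6.3]{PRY}, the rewards are $50-e^x$ and $60-e^x$, the discount rate is $0.05$, and $\log\E[e^{-sX_1}]=0.313s+0.02s^2-s/(2+s)$. The last expression exceeds $0.05$ at $s=5$, so $\Phi<5$ and $e^{\ul x_1}=60\Phi/(1+\Phi)<50$. Both thresholds therefore converge to $\log50$. The computations in \cite{PRY} had suggested two distinct limits, one on each side of $\log 50$.

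\appendix
\section{Proofs of technical results}\label{app}

\subsection{Proof of Lemma \ref{atoms}}\label{app:atoms}
Let $\mathbf e$ be an independent exponential time. For a L\'evy process that is neither constant nor compound Poisson, the resolvent measures are diffuse \cite[Proposition I.15]{B}; that is, $X_{\mathbf e}$ has no atoms.

{\it Part} (i). The variable $X_{T^j_k}$ is a sum of $k$ independent variables of this type, so it has no atoms. Let $c<0$. On $\{\mathbf e<T^j_1\}$ we have $\inf_{\mathbf e\le s\le T^j_k}X_s=X_{\mathbf e}+M$, where $M$ is the infimum of $X_{\mathbf e+\cdot}-X_{\mathbf e}$ up to the $k$th arrival after $\mathbf e$. As $M$ is independent of $X_{\mathbf e}$, the sum has no atoms. Hence
\[
\p\big(\inf_{s\le T^j_k}X_s=c\big)\le\p(\mathbf e\ge T^j_1)+\p\big(\inf_{s\le\mathbf e}X_s\le c\big).
\]
Both terms vanish as the rate of $\mathbf e$ tends to infinity.

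{\it Part} (ii). For $j\ge1$ this follows from (i). Let $j=0$. If $x<c$, or if $x=c$ and $0$ is regular for $(-\infty,0)$, both times are zero. Let $x>c$, and suppose that the two times differ with positive probability. By independence, $T^1_1$ then falls strictly between them with positive probability. On that event $\inf_{s\le T^1_1}X_s=c$, which contradicts (i). \qed

\subsection{Proof of Lemma \ref{eps}}\label{app:eps}
For $\eps\in(0,g_i(c))$, the map $z\mapsto\log(e^z-\eps)$ is increasing and concave on $(\log\eps,\infty)$. So $f_i-\eps$ is log-concave where positive, and the rest of Assumption \ref{A1} is inherited from $f_i$.

Put $\alpha_z(s):=\log g_i(z-s)-\log g_i(z)$. The desired inequality is equivalent to
\[
\frac{\eps}{g_i(c)}\le H(s):=\frac{1-e^{-(\alpha_y(s)-\alpha_c(s))}}{1-e^{-\alpha_y(s)}},\qquad s>0 .
\]
By strict log-concavity, $\alpha_y-\alpha_c$ is positive and increasing on $(0,\infty)$, and $0\le\alpha_c'(0+)<\alpha_y'(0+)<\infty$. Thus $H$ is continuous and positive, and $H(0+)=1-\alpha_c'(0+)/\alpha_y'(0+)>0$. For $s\ge1$ we have $H(s)\ge1-e^{-(\alpha_y(1)-\alpha_c(1))}>0$. Hence $\inf H>0$, and every sufficiently small $\eps$ works. \qed

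\end{document}
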